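\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\cS{{\mathcal S}}
\newcommand\cG{{\mathcal G}}
\newcommand\cD{{\mathcal D}}
\newcommand\RR{{\mathbb R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:ext}}
\newtheorem*{thmB}{Theorem \ref{thm:arcs}}
\newtheorem*{thmC}{Theorem \ref{thm:simon}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Exposed triples, arrangements of arcs, and extendably shellable polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex is extendably shellable if a shelling can be built one facet at a time with no danger of getting stuck. Boundaries of $3$-polytopes and of $d$-polytopes with $d+2$ vertices have been known to have this property since the 1970s, while examples of Ziegler and Hall show that it fails for polytopes in general. We prove that every simplicial $d$-polytope with $d+3$ vertices is extendably shellable. The proof rests on a planar description of all partial shellings of such a polytope, or equivalently of all ideals with linear quotients generated by triples of its Gale diagram. These correspond to arrangements of arcs in a disk, in which exposed circuits appear as triangular faces. We also show that Simon's conjecture, recently disproved in general, holds for the boundary complex of every simplicial polytope.
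\end{abstract}

\maketitle

\section{Introduction}

An edge of a graph is \emph{exposed} if it lies in only one maximal clique. By work of Culbertson, Guralnik, and Stiller \cite{CGS}, the chordal graphs are exactly those reached from a complete graph by deleting exposed edges. Dochtermann \cite{Doc} carried this move over to uniform clutters. He showed that deleting an exposed circuit amounts to adding a generator to an ideal with linear quotients, and therefore to adding a facet to a shelling. This gives a convenient language for shellable complexes whose facets omit only a few vertices.

A basic question about such a process is whether it can get stuck. Following Danaraj and Klee \cite{DK}, a shellable complex is \emph{extendably shellable} if each of its partial shellings can be completed. When the facets omit two vertices the clutters are graphs, and chordality can be used to show that all shellable complexes are extendably shellable \cite{CDGS}. When the facets omit three vertices this is no longer true, and there are counterexamples of dimension two on six vertices \cite{MT}.

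Much of the interest in the notion comes from a question of Tverberg, who asked whether the boundary of every convex polytope is extendably shellable (see \cite{Zie}). The answer is positive for $3$-polytopes \cite{DK} and, by a 1977 theorem of Kleinschmidt \cite{Kle}, for $d$-polytopes with $d+2$ vertices. In the other direction Ziegler \cite{Zie} found simplicial $4$-polytopes for which it is negative, and Hall \cite{Hal} showed that it is negative for the $12$-dimensional cross-polytope. As far as we know, Kleinschmidt's bound on the number of vertices has not been improved. Our main result settles the next case for simplicial polytopes of every dimension.

\begin{thmA}
The boundary complex of a simplicial $d$-polytope with at most $d+3$ vertices is extendably shellable.
\end{thmA}

By a theorem of Mani \cite{Man}, this covers all triangulated $(d-1)$-spheres with at most $d+3$ vertices.

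The difficulty is that one must control \emph{all} partial shellings, and most of them need not come from convex geometry (see Example \ref{ex:count}). We do this by finding a planar model for them. If $P$ has $n=d+3$ vertices, the complements of its facets are the triples in a planar Gale diagram that surround the origin. We call this $3$-clutter a \emph{Gale clutter}. Each vector of the diagram determines half of a disk. We allow the dividing arcs to bend and to cross each other many times, asking only that any two of the resulting half-disks have a connected intersection. Such an arrangement \emph{realizes} the clutter of triples of half-disks that have no common point.

\begin{thmB}
Suppose $\cG$ is a Gale clutter and $\cS\subseteq\cG$. The following are equivalent.
\begin{enumerate}
\item The circuit ideal $I_\cS$ has linear quotients.
\item The circuit ideal $I_{\cG\setminus\cS}$ has linear quotients.
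\item The clutter $\cS$ is realized by an arrangement.
\end{enumerate}
\end{thmB}

Complete tripartite $3$-clutters are Gale clutters, so in particular this describes all tripartite cubic ideals with linear quotients. The key point is that a triple is exposed precisely when it bounds a triangular face, with the appropriate orientation, in some realization (Proposition \ref{prop:triangle}). To produce such a triangle we adapt two classical ideas: the argument with minimal lenses from Steinitz's work on $3$-polytopes \cite[Section 13.1]{Gru}, and the sweeping of pseudoline arrangements \cite{SH,FW}.

We also consider Simon's conjecture \cite{Sim} that every shelling of a pure complex can be continued to a shelling of the skeleton of the simplex on its vertex set. The conjecture holds for vertex decomposable complexes \cite{CDGO}, but Bolognini and Sentinelli \cite{BS} recently disproved it in every dimension at least three. Oh \cite{Oh} has since determined how many new vertices are needed to repair it. A short lifting argument shows that no polytope, with any number of vertices, is a counterexample.

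\begin{thmC}
Suppose $P$ is a simplicial $d$-polytope with vertex set $[n]$. Then every shelling of $\partial P$ can be continued to a shelling of the $(d-1)$-skeleton of the simplex on $[n]$.
\end{thmC}

Section \ref{sec:defs} collects the definitions we need and introduces our arrangements. Theorems \ref{thm:arcs} and \ref{thm:ext} are proved in Section \ref{sec:results}. Section \ref{sec:apps} contains applications to recognizing shellability and to Simon's conjecture, and we close with some questions that our methods leave open.

\section{Definitions and background}\label{sec:defs}

\subsection{Shellings, clutters, and linear quotients}

An ordering $F_1,\dots,F_k$ of the facets of a pure simplicial complex is a \emph{shelling} if, for each $j$, the subsets of $F_j$ that lie in no earlier facet have a unique minimal member. A \emph{partial shelling} of a pure complex $\Delta$ is a shelling of a subcomplex generated by some of its facets. We say that $\Delta$ is \emph{extendably shellable} if every partial shelling is the beginning of a shelling of $\Delta$.

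A \emph{$3$-clutter} $\cS$ on $[n]=\{1,\dots,n\}$ is a set of triples, called its \emph{circuits}. Its \emph{circuit ideal} $I_\cS\subseteq{\mathbb K}[x_1,\dots,x_n]$ is generated by the monomials ${\bf x}_t=\prod_{i\in t}x_i$ with $t\in\cS$. An ordering $t_1,\dots,t_k$ of $\cS$ is a \emph{linear quotient order} if each ideal $\langle{\bf x}_{t_1},\dots,{\bf x}_{t_{j-1}}\rangle:{\bf x}_{t_j}$ is generated by variables. If such an order exists then $I_\cS$ has \emph{linear quotients}. We include the case $\cS=\emptyset$.

A subset of $[n]$ is \emph{independent} for $\cS$ if it contains no circuit of $\cS$. A triple $t\notin\cS$ is \emph{exposed for $\cS$} if it lies in exactly one maximal independent set. Since the independent sets of $\cS$ are the cliques of the complementary clutter, this says that $t$ is an exposed circuit of the complement in the sense of \cite{Doc}. We will use the following dictionary.

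\begin{prop}[{\cite[Theorem 3.1 and Section 4.1]{Doc}}]\label{prop:dict}
For distinct triples $t_1,\dots,t_k\subseteq[n]$ the following are equivalent.
\begin{enumerate}
\item The sets $[n]\setminus t_1,\dots,[n]\setminus t_k$ form a shelling of the complex that they generate.
\item The sequence $t_1,\dots,t_k$ is a linear quotient order.
\item Each $t_j$ is exposed for $\{t_1,\dots,t_{j-1}\}$.
\end{enumerate}
\end{prop}

\subsection{Gale clutters}

Suppose $g_1,\dots,g_n\in\RR^2$ are pairwise linearly independent. Their \emph{Gale clutter} $\cG$ consists of the triples $t$ for which the origin lies in the interior of the convex hull of $\{g_i:i\in t\}$.

Let $P$ be a simplicial $d$-polytope with $n=d+3$ vertices. A small perturbation puts the vertices in general position without changing $\partial P$. The Gale transform of the vertices then consists of $n$ pairwise linearly independent vectors in $\RR^2$, and the facets of $P$ are exactly the sets $[n]\setminus t$ with $t\in\cG$ \cite[Section 5.4]{Gru}.

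\begin{example}\label{ex:tri}
Partition $[n]$ into sets $A,B,C$ of size at least two, and place the corresponding vectors close to the three cube roots of unity. Then $\cG$ consists of all triples with one element in each part. The associated sphere is the join of the boundaries of the simplices on $A$, $B$, and $C$.
\end{example}

\subsection{Arrangements of arcs}

From now on we fix $g_1,\dots,g_n$ and their Gale clutter $\cG$. All arcs and regions are piecewise linear. Our disk is the square $\Omega=[-1,1]^2$, and we set
\[H_i=\{x\in\partial\Omega:\langle x,g_i\rangle\ge0\}.\]
Any two of the $H_i$ intersect, and their endpoints alternate around $\partial\Omega$. If $t\in\cG$ then the three arcs $H_i$ with $i\in t$ cover $\partial\Omega$ and have no common point. For every other triple they do have a common point.

For each $i$ let $\gamma_i$ be a simple arc that joins the endpoints of $H_i$ through the interior of $\Omega$. It cuts $\Omega$ into two closed disks $D_i$ and $E_i$, where $H_i\subset D_i$. We always assume \emph{general position}: two arcs have finitely many common points and cross at each of them, and no three arcs share a point. For nonempty $U\subseteq[n]$ we write $D_U=\bigcap_{i\in U}D_i$ and $E_U=\bigcap_{i\in U}E_i$.

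\begin{defn}
The family $\cD=(D_1,\dots,D_n)$ is an \emph{arrangement} if $D_i\cap D_j$ is connected for all $i,j$. In this case we say that $\cD$ \emph{realizes} the clutter
\[\cS(\cD)=\{t\subseteq[n]:|t|=3,\ D_t=\emptyset\}.\]
\end{defn}

Looking at $\partial\Omega$ we see that $\cS(\cD)\subseteq\cG$. In contrast with pseudolines, there is no bound on the number of times that two arcs may cross.

\begin{example}\label{ex:empty}
Let $\gamma_i$ consist of the two segments from $-\varepsilon_ig_i$ to the endpoints of $H_i$, where the $\varepsilon_i>0$ are small and generic. Each $D_i$ is convex and contains the origin. Hence this is an arrangement, and it realizes the empty clutter.
\end{example}

A \emph{face} of an arrangement is the closure of a component of $\Omega\setminus\bigcup_i\gamma_i$. A \emph{triangle} is a face $T$ in the interior of $\Omega$ with three sides, lying on three different arcs. If $t$ is the triple of indices of these arcs, we call $T$ \emph{positive} if $T\subseteq D_t$, \emph{negative} if $T\subseteq E_t$, and \emph{mixed} otherwise. A \emph{bigon} is a closed disk in $\Omega$ bounded by subarcs of two different arcs that meet only at their endpoints. A bigon need not be a face.

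Finally we recall some plane topology. Call a compact polyhedron in $\RR^2$ \emph{filled} if its complement is connected, or equivalently (by Alexander duality) if its first homology vanishes. An intersection of filled sets is filled, and a nonempty connected filled set is contractible. It follows that if two contractible polyhedra in the plane have a nonempty connected intersection, then their union is contractible.

\section{Main results}\label{sec:results}

We first show that the condition on pairs in the definition of an arrangement controls all intersections. Parts (a) and (b) below are a form of the topological Helly theorem in the plane, and we include the short proof.

\begin{lemma}\label{lem:helly}
Suppose $\cD$ is an arrangement that realizes $\cS$.
\begin{enumerate}
\item[(a)] Each $D_U$ is empty or contractible.
\item[(b)] We have $D_U\neq\emptyset$ if and only if $U$ is independent for $\cS$.
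\item[(c)] Each $E_i\cap E_j$ is connected and meets $\partial\Omega$.
\item[(d)] For $t\in\cG$, exactly one of $D_t$ and $E_t$ is nonempty.
\end{enumerate}
Consequently the \emph{dual} family $(-E_1,\dots,-E_n)$ is an arrangement that realizes $\cG\setminus\cS$.
\end{lemma}

\begin{proof}
Note that each $D_i\cup D_j$ is contractible, and hence filled.

For (a), the set $D_U$ is filled, so it is enough to prove that it is connected. We use induction on $|U|$, the case $|U|\le2$ being given. Suppose $|U|\ge3$ and $D_U\ne\emptyset$, and write $U=U'\sqcup\{i,j\}$. The sets $D_{U'\cup\{i\}}$ and $D_{U'\cup\{j\}}$ are connected by induction. Their union $D_{U'}\cap(D_i\cup D_j)$ is filled. By the Mayer--Vietoris sequence their intersection $D_U$ is connected.

For (b), let $U$ be minimal with $D_U=\emptyset$, so that $|U|\ge3$. By (a) and the nerve theorem, $\bigcup_{i\in U}D_i$ is homotopy equivalent to a sphere of dimension $|U|-2$. A planar polyhedron has no homology above degree one, so $|U|=3$ and $U\in\cS$.

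For (c), since $D_i\cup D_j$ is filled, every component of $\Omega\setminus(D_i\cup D_j)$ meets $\partial\Omega$. The set $\partial\Omega\setminus(H_i\cup H_j)$ is a nonempty open arc, so there is exactly one component. By general position its closure is $E_i\cap E_j$.

For (d), let $Y=\bigcup_{i\in t}D_i$. By the nerve theorem $Y$ is contractible if and only if $D_t\ne\emptyset$. Since $\partial\Omega\subseteq Y\subseteq\Omega$, it is contractible if and only if $Y=\Omega$. By general position this holds if and only if $E_t=\emptyset$.
\end{proof}

We will modify arrangements in two ways. To \emph{flip} a triangle $T$, we push one of its three arcs across the opposite corner, within a small neighborhood of $T$. This replaces $T$ by a new triangle that lies on the other side of each of the three arcs. The total number of crossings does not change.

\begin{lemma}\label{lem:flip}
Suppose $\cD$ realizes $\cS$, and let $T$ be a triangle with triple $t$. Flipping $T$ gives an arrangement $\cD'$, and the following hold.
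\begin{enumerate}
\item[(a)] If $T$ is mixed then $\cD'$ realizes $\cS$.
\item[(b)] If $T$ is positive then $T=D_t$, the triple $t$ belongs to $\cG\setminus\cS$ and is exposed for $\cS$, and $\cD'$ realizes $\cS\cup\{t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subfamily of the arcs that does not include all three arcs of $t$ changes only by an isotopy of $\Omega$. Hence $\cD'$ is an arrangement, and $\cS(\cD')$ can differ from $\cS$ only in the triple $t$.

Near $T$ the three arcs form seven regions. These exhibit every choice of sides except the one opposite to that of $T$. If $T$ is mixed it follows that both $D_t$ and $E_t$ are nonempty. Then $t\notin\cG$ by Lemma \ref{lem:helly}(d), which proves (a).

If $T$ is positive then it is a component of $D_t$, and so $T=D_t$. This set is nonempty and misses $\partial\Omega$, so $t\in\cG\setminus\cS$. Every $D_w$ either contains $T$ or is disjoint from it. By Lemma \ref{lem:helly}(b), the set $\{w:T\subseteq D_w\}$ is therefore the only maximal independent set containing $t$. The flip creates a negative triangle with triple $t$, so $t\in\cS(\cD')$ by Lemma \ref{lem:helly}(d).
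\end{proof}

Our second operation enlarges a single region.

\begin{lemma}\label{lem:absorb}
Suppose $\cD$ is an arrangement, $v\in[n]$, and $Z$ is a closed disk in the interior of $\Omega$ that is a union of faces. Assume that
\begin{enumerate}
\item[(i)] $Z\cap D_v$ is nonempty and connected, and
\item[(ii)] for each $w\ne v$, every component of $Z\cap D_w$ meets $D_v$.
\end{enumerate}
Let $N$ be a thin regular neighborhood of $Z$. Then replacing $D_v$ by $D_v\cup N$ gives an arrangement $\cD'$. The clutter $\cS(\cD')$ is obtained from $\cS(\cD)$ by removing those triples $\{v,w,z\}$ for which $Z\cap D_w\cap D_z\ne\emptyset$.
\end{lemma}

We say that $\cD'$ is obtained by \emph{absorbing $Z$ into $D_v$}.

\begin{proof}
Triangulate $\Omega$ so that all arcs are subcomplexes, and take for $N$ the neighborhood of $Z$ in the second barycentric subdivision. Then $N$ is a disk in the interior of $\Omega$ whose boundary is in general position with the arcs. Each $N\cap D_U$ deformation retracts onto $Z\cap D_U$.

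By (i), the set $D_v\cup N$ is a contractible surface, and hence a disk. It meets $\partial\Omega$ in $H_v$. The rest of its boundary is a simple arc made up of pieces of $\gamma_v$ and $\partial N$, and this arc is in general position with the others. For $w\ne v$ we have
\[(D_v\cup N)\cap D_w=(D_v\cap D_w)\cup(N\cap D_w),\]
which is connected by (ii). Intersecting this identity with $D_z$ gives the last assertion.
\end{proof}

Next we record some properties of bigons. If two arcs cross at least twice then they bound a bigon, as one sees by taking two of their common points that are consecutive along one of them. In the same way, two subarcs of a closed disk $Z$ that cross twice bound a bigon inside $Z$.

\begin{lemma}\label{lem:bigon}
In an arrangement, let $Z$ be a bigon with sides $\alpha\subset\gamma_u$ and $\beta\subset\gamma_v$ that contains no smaller bigon of these two arcs. Then neither $\gamma_u$ nor $\gamma_v$ meets the interior of $Z$. After possibly exchanging $u$ and $v$, we have
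\[Z\subseteq D_u\cap E_v,\qquad Z\cap E_u=\alpha,\qquad Z\cap D_v=\beta.\]
\end{lemma}

\begin{proof}
Since $\gamma_u$ is simple, a piece of $\gamma_u$ running through the interior of $Z$ would have both ends on $\beta$, and would cut off a smaller bigon. The same applies to $\gamma_v$. Thus $Z$ is a component of one of the four sets $D_u\cap D_v$, $E_u\cap E_v$, $D_u\cap E_v$, $E_u\cap D_v$. The first two are connected and meet $\partial\Omega$, whereas $Z$ does not meet $\partial\Omega$. The claim follows.
\end{proof}

We can now prove a converse to Lemma \ref{lem:flip}(b). It says that every shelling step, however it was chosen, can be carried out by a flip.

\begin{prop}\label{prop:triangle}
Suppose $\cS$ is realized by an arrangement and $t\in\cG\setminus\cS$. Then $t$ is exposed for $\cS$ if and only if some realization of $\cS$ has a positive triangle with triple $t$.
\end{prop}

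\begin{proof}
One direction is Lemma \ref{lem:flip}(b). For the other, let $t=\{a,b,c\}$ be exposed and let $X$ be the maximal independent set containing it. By Lemma \ref{lem:helly}(b), in every realization of $\cS$ we have $D_X\neq\emptyset$ and
\begin{equation}\label{eq:X}
D_w\cap D_t\ne\emptyset\quad\Longleftrightarrow\quad w\in X.
\end{equation}
Choose a realization with the fewest crossings among the three arcs $\gamma_a,\gamma_b,\gamma_c$.

We first claim that any two of these arcs cross exactly once. If not, then after relabeling Lemma \ref{lem:bigon} provides a bigon $Z\subseteq D_a\cap E_b$ with sides $\alpha=Z\cap E_a$ and $\beta=Z\cap D_b$. A path in $D_a$ can leave $Z$ only through $\beta$, and a path in $E_b$ can leave $Z$ only through $\alpha$.

Suppose that $E_c$ meets $Z$. Since $E_b\cap E_c$ is connected and meets $\partial\Omega$, it then contains a point of $\alpha$. This point lies in $E_t$, contradicting Lemma \ref{lem:helly}(d). Hence $Z$ is disjoint from $E_c$. In particular $\gamma_c$ misses $Z$, and $\beta\subseteq D_t$.

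For any $w$ the set $D_a\cap D_w$ is connected and meets $\partial\Omega$, so every component of $Z\cap D_w$ meets $\beta$. This has two consequences. First, we may absorb $Z$ into $D_b$. Second, by \eqref{eq:X} every $D_w$ that meets $Z$ has $w\in X$. A triple removed from $\cS$ by the absorption would therefore lie in the independent set $X$, so the new arrangement still realizes $\cS$.

Beyond the two corners of $Z$ the arc $\gamma_a$ continues into $D_b$. The new part of $\gamma_b$ therefore runs alongside $\alpha$ without meeting $\gamma_a$, and it also misses $\gamma_c$. We have removed two crossings among the three arcs and created none. This contradicts our choice and proves the claim.

It follows that $D_t$ is a disk in the interior of $\Omega$ with exactly three sides, one on each of $\gamma_a,\gamma_b,\gamma_c$. It remains to move the other arcs out of it. Suppose $v\notin t$ and $\gamma_v$ meets $D_t$. Then $v\in X$ by \eqref{eq:X}. For every $w$, the set $D_t\cap D_w$ is either empty, or is connected and contains $D_X\subseteq D_v$. Hence we may absorb $D_t$ into $D_v$. As before, any triple removed from $\cS$ would lie in $X$, so the clutter is unchanged. The new arc $\gamma_v$ misses $D_t$, and no other arc has moved. Once this has been done for each such $v$, the disk $D_t$ is a positive triangle.
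\end{proof}

Our next goal is to show that positive triangles exist. We use the following standard sweeping lemma (compare \cite[Section 13.1]{Gru} and \cite{SH,FW}).

\begin{lemma}\label{lem:sweep}
Let $B$ be a disk whose boundary is divided into two arcs $\alpha$ and $\beta$. Consider finitely many simple arcs in general position, called strands, that run through $B$ from $\alpha$ to $\beta$ and have distinct endpoints. Suppose that any two strands cross at most once, and that some two do cross. Then $\alpha$ and two of the strands bound a three-sided disk that no other strand meets.
\end{lemma}

\begin{proof}
For each strand $i$ that is crossed by another, follow $i$ from $\alpha$ until it first meets a strand $f(i)$. Let $T_i$ be the disk bounded by $\alpha$, $i$, and $f(i)$. Choose $i$ so that $T_i$ is minimal under inclusion, and put $j=f(i)$. No strand crosses the side of $T_i$ on $i$. If some strand crosses the side on $j$, then so does $f(j)$. Inside $T_i$ the strand $f(j)$ can neither cross $i$ nor cross $j$ again, so it ends on $\alpha$. This gives $T_j\subsetneq T_i$, a contradiction. Thus neither side is crossed. Since every strand has to reach $\beta$, no other strand meets $T_i$.
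\end{proof}

\begin{prop}\label{prop:exists}
If $\cS\subsetneq\cG$ is realized by an arrangement, then some realization of $\cS$ has a positive triangle.
\end{prop}

\begin{proof}
Suppose not, and let $\mathfrak M$ be the set of realizations of $\cS$ with the smallest total number of crossings. A triangle that has a side on $\gamma_u$ and lies in $D_u$ is not negative, so by our assumption it is mixed. By Lemma \ref{lem:flip}(a), flipping such a triangle takes a member of $\mathfrak M$ to a member of $\mathfrak M$.

We claim that no member of $\mathfrak M$ has a bigon. Otherwise choose $\cD\in\mathfrak M$ and a bigon $Z$ of $\cD$ so that the number of faces in $Z$ is as small as possible. By Lemma \ref{lem:bigon} we may assume that $Z\subseteq D_u\cap E_v$, with sides $\alpha\subset\gamma_u$ and $\beta\subset\gamma_v$. Call the components of $\gamma_w\cap Z$, for $w\ne u,v$, the strands of $Z$. Since $Z$ contains no smaller bigon, each strand runs from $\alpha$ to $\beta$ and two strands cross at most once. There are three cases.
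\begin{enumerate}
\item Two strands cross. By Lemma \ref{lem:sweep} there is a triangle in $Z$ with a side on $\alpha$. We flip it by moving $\gamma_u$, and obtain a bigon with one face fewer.
\item There are strands, but no two of them cross. The strand nearest to a corner of $Z$ cuts off a triangle with a side on $\alpha$. We flip it by moving the strand past that corner, and again obtain a bigon with one face fewer.
\item There are no strands. Then each $D_w$ with $w\ne v$ contains $Z$ or misses it, so we may absorb $Z$ into $D_v$. If $Z\cap D_w\cap D_z$ is nonempty then it contains $\beta\subset D_v$, so the clutter does not change. The number of crossings drops by two.
\end{enumerate}
Each case contradicts our choices, and the claim follows.

Hence in every member of $\mathfrak M$ any two arcs cross exactly once. Fix $t=\{a,b,c\}\in\cG\setminus\cS$, and choose $\cD\in\mathfrak M$ with the fewest crossings in the interior of $D_a$. The set $D_t$ is a three-sided disk bounded by $\gamma_a,\gamma_b,\gamma_c$, so $\gamma_b$ and $\gamma_c$ cross in the interior of $D_a$. Every arc other than $\gamma_a$ meets $D_a$ in a single strand from $\gamma_a$ to $H_a$. By Lemma \ref{lem:sweep} there is a triangle in $D_a$ with a side on $\gamma_a$. Flipping it by moving $\gamma_a$ lowers the number of crossings in the interior of $D_a$, a contradiction.
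\end{proof}

The first two theorems from the introduction now follow.

\begin{thm}\label{thm:arcs}
Suppose $\cG$ is a Gale clutter and $\cS\subseteq\cG$. The following are equivalent.
\begin{enumerate}
\item The circuit ideal $I_\cS$ has linear quotients.
\item The circuit ideal $I_{\cG\setminus\cS}$ has linear quotients.
\item The clutter $\cS$ is realized by an arrangement.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $t_1,\dots,t_k$ is a linear quotient order of $\cS$. The empty clutter is realized by Example \ref{ex:empty}. If $\{t_1,\dots,t_{j-1}\}$ is realized, then by Propositions \ref{prop:dict} and \ref{prop:triangle} it has a realization with a positive triangle whose triple is $t_j$. Flipping this triangle realizes $\{t_1,\dots,t_j\}$. Thus (1) implies (3).

We prove the converse by induction on $|\cS|$. If $\cS\ne\emptyset$ is realized, then by Lemma \ref{lem:helly} so is $\cG\setminus\cS$. Applying Proposition \ref{prop:exists} to $\cG\setminus\cS$ and passing to the dual, we find a realization of $\cS$ with a negative triangle, say with triple $t$. Flipping it produces a positive triangle. By Lemma \ref{lem:flip}(b) the new arrangement realizes $\cS\setminus\{t\}$, and $t$ is exposed for this clutter. By induction $\cS\setminus\{t\}$ has a linear quotient order, and we append $t$ to it.

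Finally, (3) holds for $\cS$ if and only if it holds for $\cG\setminus\cS$, so (2) is also equivalent to (3).
\end{proof}

\begin{thm}\label{thm:ext}
The boundary complex of a simplicial $d$-polytope with at most $d+3$ vertices is extendably shellable.
\end{thm}

\begin{proof}
For at most $d+2$ vertices this is known \cite{Kle,CDGS}. Suppose $P$ has $d+3$ vertices, and let $\cG$ be its Gale clutter. By Proposition \ref{prop:dict}, the complements of the facets in a partial shelling of $\partial P$ form a linear quotient order of some $\cS\subseteq\cG$. By Theorem \ref{thm:arcs} the clutter $\cS$ is realized by an arrangement. If $\cS\ne\cG$, then Proposition \ref{prop:exists} and Lemma \ref{lem:flip}(b) provide a triple $t\in\cG\setminus\cS$ that is exposed for $\cS$. The facet $[n]\setminus t$ then extends the partial shelling. We repeat until all facets have been used.
\end{proof}

\section{Applications: recognizing shellability and Simon's conjecture}\label{sec:apps}

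\subsection{Shellable subcomplexes}

Deciding shellability is NP-complete in general \cite{GPPTW}. For the complexes considered here a greedy algorithm suffices.

\begin{cor}\label{cor:greedy}
Suppose $P$ is a simplicial $d$-polytope with $d+3$ vertices. Let $\Delta$ be generated by some of the facets of $P$, and let $\Delta'$ be generated by the others. Then $\Delta$ is shellable if and only if $\Delta'$ is. Given the two lists of facets, this can be decided in time polynomial in $d$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:arcs}. For the second, let $\cS\subseteq\cG$ correspond to $\Delta$. Starting from $\cG\setminus\cS$, add exposed triples of $\cG$ in any order for as long as possible. We claim that $\Delta$ is shellable if and only if this exhausts $\cS$ and the reversed list of added triples is a linear quotient order. Both conditions can be checked in polynomial time, since a triple $t$ is exposed exactly when the set of all $v$ with $t\cup\{v\}$ independent is itself independent.

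The conditions are clearly sufficient. Conversely, if $\Delta$ is shellable then $\cG\setminus\cS$ is realized by an arrangement. By Proposition \ref{prop:triangle} every step is the flip of a positive triangle in a suitable realization, and by Proposition \ref{prop:exists} the process continues until it reaches $\cG$. Undoing such a flip amounts to flipping a positive triangle of the dual arrangement. By Lemma \ref{lem:flip}(b) the reversed list is a linear quotient order.
\end{proof}

The classical source of partial shellings is the theorem of Bruggesser and Mani \cite{BM}, by which the facets visible from a generic point can be shelled first. The next example shows how few partial shellings this accounts for.

\begin{example}\label{ex:count}
In Example \ref{ex:tri} let $A$, $B$, and $C$ be copies of $[m]$, so that $n=3m$. For each $a\in A$ choose any Ferrers diagram $\lambda_a\subseteq[m]\times[m]$, and let $\cS$ consist of the triples $(a,b,c)$ with $(b,c)\in\lambda_a$. List these so that $b+c$ is weakly increasing. If $(a',b',c')$ precedes $(a,b,c)$, then $b'<b$, or $c'<c$, or $(b',c')=(b,c)$. In these cases the triple $(a,b',c)$, $(a,b,c')$, or $(a',b,c)$, respectively, belongs to $\cS$ and precedes $(a,b,c)$. Hence the list is a linear quotient order.

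This gives $\binom{2m}{m}^m=2^{\Omega(n^2)}$ shellable subcomplexes of one polytope. On the other hand, the set of facets visible from a point, in any geometric realization of the polytope, is determined by the oriented matroid of $d+4$ points in $\RR^d$. By Gale duality it is determined by the signs of the $3\times3$ minors of $n+1$ vectors in $\RR^3$. There are only $2^{O(n\log n)}$ such sign patterns \cite{GP}.
\end{example}

\subsection{Simon's conjecture for polytopes}

The following result is independent of Section \ref{sec:results}, and it places no restriction on the number of vertices.

\begin{thm}\label{thm:simon}
Suppose $P$ is a simplicial $d$-polytope with vertex set $[n]$. Then every shelling of $\partial P$ can be continued to a shelling of the $(d-1)$-skeleton of the simplex on $[n]$.
\end{thm}

\begin{proof}
We may assume that $n\ge d+2$ and that the vertices are in general position. Giving them generic heights we obtain a simplicial $(d+1)$-polytope $Q$ on the same vertex set, with no vertical facets. Let $Q^+$ and $Q^-$ be the complexes generated by its upper and lower facets, so that $Q^+\cap Q^-=\partial P$.

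A line shelling \cite{BM} along a generic, nearly vertical line lists the lower facets before the upper ones. Thus $\partial Q$ is obtained from $Q^-$ by successively adding intervals $[R,F]=\{G:R\subseteq G\subseteq F\}$ with $|F|=d+1$, in such a way that each stage is a simplicial complex. The reversed shelling builds $\partial Q$ from $Q^+$ in the same manner. Intersecting its stages with $Q^-$, we see that $Q^-$ is built from $\partial P$ by adding such intervals. Hence so is $\partial Q$.

We now repeat the construction with $Q$ in place of $P$, until we reach the $(n-1)$-simplex. This gives simplicial complexes
\[\partial P=\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_r,\qquad \Sigma_k\setminus\Sigma_{k-1}=[R_k,F_k],\qquad |F_k|>d,\]
where $\Sigma_r$ contains every proper subset of $[n]$. Each facet of $\Sigma_k$ has at least $d$ vertices, so its $(d-1)$-skeleton is pure.

Suppose the $(d-1)$-skeleton of $\Sigma_{k-1}$ has been shelled. If $|R_k|>d$ there is nothing to add. Otherwise the new $d$-sets are the sets $R_k\cup G$, where $G$ is a $(d-|R_k|)$-subset of $F_k\setminus R_k$. We append them in the lexicographic order of the sets $G$, which is a shelling of a skeleton of the simplex on $F_k\setminus R_k$. The new faces of $R_k\cup G$ are then the sets $R_k\cup G'$, where $G'$ is a new face of $G$ in that shelling. These have a unique minimal member, so we obtain a shelling of the $(d-1)$-skeleton of $\Sigma_k$. The result follows by induction on $k$.
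\end{proof}

Combining this with Theorem \ref{thm:ext} gives a case of Simon's conjecture for $3$-clutters.

\begin{cor}
Suppose $P$ is a simplicial $d$-polytope with $n=d+3$ vertices and Gale clutter $\cG$. Then every partial shelling of $\partial P$ can be continued to a shelling of the $(n-4)$-skeleton of the simplex on $[n]$. Equivalently, every linear quotient order of a subclutter of $\cG$ can be continued to one of the complete $3$-clutter on $[n]$.
\end{cor}

\section{Final remarks}

Let $k$ be the largest integer such that, for every $d$, all simplicial $d$-polytopes with at most $d+k$ vertices are extendably shellable. Theorem \ref{thm:ext} and Hall's example give $3\le k\le11$. We have not determined $k$, and in particular we do not prove that Theorem \ref{thm:ext} is sharp. With $d+4$ vertices our arcs would become surfaces in a $3$-ball, where we know of no substitute for Lemma \ref{lem:sweep}. We have also not treated nonsimplicial polytopes with $d+3$ vertices, whose Gale diagrams can contain opposite vectors.

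For quadratic monomial ideals, having linear quotients is equivalent to having a linear resolution \cite{HHZ}. Our construction of an arrangement follows a given linear quotient order, so it does not show that a subclutter of a Gale clutter can be realized when its ideal is only assumed to have a linear resolution. It would be interesting to read off the arcs directly from the minimal free resolution.

\end{document}
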